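\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OK}{\mathcal{O}_{\mathbb{K}}}
\newcommand{\mb}{\mathbf}

\begin{document}
\title{Compute-and-Forward without CSIT\\ beyond the Lattice Degrees of Freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Without channel state information at the transmitters (CSIT), lattice Compute-and-Forward with single-antenna relays has $n$ degrees of freedom (DoF) in total over $n$ real fading blocks. One relay could decode that much by itself. We show that Compute-and-Forward with general functions can do better, on almost every channel. With $m$ transmit antennas, $m$ relays and Gaussian noise, a constellation of rational points achieves $2mn/(m+1)$ DoF. For $n=1$ and one transmitter, we prove that this is optimal among all codes of length one. With independent single-antenna users, a constellation built from a class field tower achieves $(1+c)n$ DoF for an absolute constant $c>0$. Its error probability is zero under bounded noise, and decays faster than any power of the SNR under Gaussian noise. For single-antenna users, Gaussian noise and vanishing error at a fixed SNR, we obtain an unbounded gain in rate, but the DoF remain open.
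\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{relay} in a wireless network receives a superposition of signals together with noise. If it decodes individual messages, it is limited by interference. If it amplifies or compresses its observation, it passes the noise on. In compute-and-forward (C\&F) \cite{Nazer2011}, each relay instead decodes a noiseless function of the messages, and the destination inverts the functions. The lattice scheme of Nazer and Gastpar does this with integer linear combinations. One of its attractions is that it needs no channel state information at the transmitters (CSIT).

The lattice scheme has to approximate real channel gains by integers, which is costly at high signal-to-noise ratio (SNR). Niesen and Whiting \cite{Niesen2012} showed that with $L$ users and $L$ relays it has fewer than two degrees of freedom (DoF) on almost every channel. Ordentlich, Erez and Nazer \cite{Ordentlich2014} found the exact value, which is $1/L$ per equation and one in total. Lyu, Campello and Ling \cite{Lyu2019} extended the scheme to $n$ fading blocks by using rings of algebraic integers, and proved that their Ring C\&F has $n/L$ DoF per equation. In these results, all the relays together deliver the DoF of the multiple-access channel (MAC) to a single relay.

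With CSIT, $L$ DoF are achievable in each block \cite{Niesen2012}. Niesen and Whiting therefore asked whether the lattice scheme has the optimal DoF when CSIT is excluded \cite[Sec.~III]{Niesen2012}. The same issue arises in multiple-input multiple-output (MIMO) C\&F, where the known increase in multiplexing gain relies on precoding \cite{Zhan2009}. The lack of such a gain without CSIT was a motivation for \cite{Lyu2019}, which left MIMO C\&F for future work. To our knowledge, no scheme without CSIT has exceeded the DoF of a single relay on almost every channel.

In this paper we construct such schemes. As in \cite{Niesen2012}, a relay may decode any deterministic function of the messages, and ours are nonlinear. We use constellations that are too dense for a relay to resolve. They are chosen so that the received constellation nevertheless has many gaps wider than the noise, on almost every channel. The relay decodes the pair of consecutive gaps between which its signal lies. Our contributions are as follows.

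1) For Gaussian noise, $m$ antennas per user, $N<m$ antennas per relay and at least $m/N$ relays, we achieve
\[
n\,\frac{m(N+1)}{m+1}=n\Big(N+\frac{m-N}{m+1}\Big)
\]
DoF without CSIT (Theorem~\ref{thm:mimo}). A single relay has only $nN$. For $N=1$, two transmit antennas multiply the DoF by $4/3$, and many antennas multiply them by almost $2$.

2) For the single-antenna network of \cite{Niesen2012,Lyu2019}, we achieve $(1+c)n/L$ DoF per user, with $c=3\cdot10^{-10}$ (Theorem~\ref{thm:siso}). The error probability is zero if the noise is bounded. If the noise is Gaussian, it decays faster than any power of the SNR.

3) We prove a converse for arbitrary codes of length one and arbitrary functions, with $n=N=1$ (Theorem~\ref{thm:converse}). The DoF are less than $2$ for any numbers of users, transmit antennas and relays. For one user with $m$ antennas and at least $m$ relays, they are exactly $2m/(m+1)$.

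Thus the question of Niesen and Whiting has a negative answer if a transmitter has a second antenna, or if the noise is bounded. We do not settle it in its original form, which combines single antennas, Gaussian noise and vanishing error at a fixed SNR. There we prove a gain of $(\frac12-o(1))\log\log\mathrm{SNR}$ bits per block over the MAC sum capacity (Proposition~\ref{prop:loglog}).

Several ideas are borrowed. Fractions of bounded denominator keep their distance from the integers under every integer dilation, a fact familiar from the study of dilated sets \cite{Berend1993}. Bloom, Sawin, Schildkraut and Zhelezov \cite{Bloom2026} disproved the sum-product conjecture over $\R$ with a union of differently shaped boxes in totally real fields of large degree. Our single-antenna constellation is a variant of their set. The outer code combines the pruning of Anand and Kumar \cite{Anand2011} with the syndromes of K\"orner and Marton \cite{Korner1979}. The converse uses Roth's high-low method, with a rescaling step as in Cohen, Pohoata and Zakharov \cite{Cohen2024}.

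Section II gives the background and the model. Sections III and IV treat multi-antenna and single-antenna users. Section V contains the converse, and Section VI concludes. Two Fourier estimates are proved in the appendices.

Notation: $\log$ has base $2$, and $h_2$ is the binary entropy function. $\|\cdot\|$ is the Euclidean or Frobenius norm. We write $a\ll b$ or $a=O(b)$ for $a\le Cb$. The constant $C$ may depend on the network dimensions, on fixed exponents and on the channel under discussion, but not on the SNR. ``Almost every'' refers to Lebesgue measure.

\section{Preliminaries}

\subsection{Number Fields and Lattices}

Let $\K$ be a totally real number field of degree $d$, with embeddings $\sigma=(\sigma_1,\dots,\sigma_d)$, ring of integers $\OK$ and discriminant $\Delta$. We recall some standard facts \cite{Lang1994}. The lattice $\sigma(\OK)$ has covolume $\sqrt\Delta$. By Minkowski's theorem, it has a nonzero point in every box $\prod_j[-t_j,t_j]$ with $\prod_jt_j\ge\sqrt\Delta$. Its dual is $\sigma(\OK^\vee)$, where $\OK^\vee$ is the inverse different. The product $\prod_j|\sigma_j(x)|$ is at least $1$ for nonzero $x\in\OK$, and at least $1/\Delta$ for nonzero $x\in\OK^\vee$.

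\begin{lem}\label{lem:count}
Let $(\mathfrak a,\nu)$ be $(\OK,1)$ or $(\OK^\vee,\Delta)$. For all $t_1,\dots,t_d>0$,
\begin{equation}\label{eq:count}
\#\{x\in\mathfrak a\setminus\{0\}:|\sigma_j(x)|\le t_j\text{ for all }j\}\le3^d\nu\prod_jt_j .
\end{equation}
If $\psi_1,\dots,\psi_d\ge0$ are integrable, even and nonincreasing on $[0,\infty)$, then
\begin{equation}\label{eq:sum}
\sum_{x\in\mathfrak a\setminus\{0\}}\prod_j\psi_j(\sigma_j(x))\le3^d\nu\prod_j\int_0^\infty\psi_j .
\end{equation}
\end{lem}
\begin{IEEEproof}
Put $\tau^d=\nu\prod_jt_j$. If $\tau<1$, the set in \eqref{eq:count} is empty. Otherwise, multiply coordinate $j$ by $\tau/t_j$. The box becomes $[-\tau,\tau]^d$. The coordinates of every nonzero lattice vector now have a product of modulus at least $1$, so the lattice is $1$-separated in the maximum norm. Hence the box contains at most $(2\tau+1)^d\le(3\tau)^d$ points. Integrating \eqref{eq:count} over the level sets of the $\psi_j$ gives \eqref{eq:sum}.
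\end{IEEEproof}

We use two further published results.

\begin{fact}[Martinet \cite{Martinet1978}; see also \cite{Hajir2001}]\label{fact:tower}
There is an integer $d_0$ such that, for each $d\in\{d_0,2d_0,4d_0,\dots\}$, some totally real field of degree $d$ has $\Delta\le1059^d$.
\end{fact}

These fields lie in the infinite $2$-class field tower of Martinet's totally real field of root discriminant $1058.56\ldots$. All the stated degrees occur because an infinite pro-$2$ group has open subgroups of every index $2^j$.

\begin{fact}[Flatness theorem; see \cite{Kannan1988}]\label{fact:flat}
For each $m$ there is a constant $\tau_m$ with the following property. Let $\mathcal B\subset\R^m$ be a symmetric convex body with $\max_{\mb v\in\mathcal B}\mb u^\top\mb v>\tau_m$ for all nonzero $\mb u\in\Z^m$. Then every translate of $\mathcal B$ contains a point of $\Z^m$.
\end{fact}

\subsection{C\&F without CSIT}

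There are $L$ users with $m$ antennas each, $M$ relays with $N$ antennas each, and $n$ parallel blocks of length $T$. In block $j$, relay $k$ observes
\[
\mb Y_{k,j}=\sum_{l=1}^L\mb H_{k,j,l}\mb X_{l,j}+\mb Z_{k,j},
\]
where $\mb H_{k,j,l}\in\R^{N\times m}$, $\mb X_{l,j}\in\R^{m\times T}$ and $\|\mb X_{l,j}\|^2\le TP$. The noise entries are i.i.d., with a law that does not depend on $P$. ``Gaussian'' means $\mathcal N(0,1)$. The case $m=N=1$ with Gaussian noise is the model of \cite{Lyu2019}.

\begin{defn}[Code]
A code of length $T$ consists of finite message sets $W_l$ and encoders $w_l\mapsto(\mb X_{l,j})_{j}$ that do not depend on the channel. Its sum rate is $\frac1T\sum_l\log|W_l|$. It has error probability at most $\epsilon$ on a given channel if there are functions $f_k$ of $\mb w=(w_1,\dots,w_L)$ and decoders $\mathcal D_k$ such that
\begin{enumerate}
\item the map $\mb w\mapsto(f_1(\mb w),\dots,f_M(\mb w))$ is injective;
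\item $\Pr\big(\mathcal D_k(\mb Y_{k,1},\dots,\mb Y_{k,n})\ne f_k(\mb w)\big)\le\epsilon$ for every $k$ and every $\mb w$.
\end{enumerate}
\end{defn}

This is the definition in \cite{Niesen2012}, with CSIT removed and with maximal instead of average error. In our schemes, $f_k$ and $\mathcal D_k$ depend only on the channel of relay $k$. In our converse they may depend on all the channels.

\begin{defn}[DoF]
Consider families of codes indexed by $(P,T)$, with sum rates $R(P,T)$. Require that, for almost every channel, there is a $P_0$ such that the error probability tends to $0$ as $T\to\infty$ for each $P\ge P_0$. The \emph{sum DoF} $D$ is the supremum over such families of
\[
\liminf_{P\to\infty}\ \liminf_{T\to\infty}\frac{R(P,T)}{\frac12\log P}.
\]
The \emph{one-shot sum DoF} $D_1$ is defined in the same way with $T=1$, requiring an error probability of at most $1/4$ for $P\ge P_0$.
\end{defn}

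The maximal error criterion is what makes $D_1$ meaningful. It prevents a relay from simply quantizing coarsely and neglecting the messages that land near a threshold.

\section{Rational C\&F with Multiple Antennas}

The main result of this section is the following.

\begin{thm}\label{thm:mimo}
Let the noise be Gaussian, and let $N<m\le MN$. Then, for all $L$ and $n$,
\[
D\ge n\,\frac{m(N+1)}{m+1}\qquad\text{and}\qquad D_1\ge n\,\frac{m(N+1)}{m+1}.
\]
The first bound is achieved with equal rates for the $L$ users.
\end{thm}

We describe the scheme for one user and one block. Fix $\epsilon>0$, define $A$ by $\sqrt P=A^{1+2\epsilon}$, and put
\[
Q=A^{\frac{m-N}{m+1}},\qquad B=A^{\frac Nm},\qquad w=\frac BQ,\qquad s=Q^{-\frac{m+1}m},\qquad\beta=\frac{A^\epsilon}s .
\]
These parameters satisfy
\begin{equation}\label{eq:par}
\beta=A^\epsilon B^{\frac{m-N}N},\qquad\beta w=\frac{A^{1+\epsilon}}Q .
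\end{equation}

\subsection{Encoding}

\begin{lem}\label{lem:const}
For large $P$ there are $\mb x_0\in[0,1]^m$ and $E\subset\mb x_0+[0,w]^m$ with the following properties. Each point of $E$ lies in $q^{-1}\Z^m$ for some integer $1\le q\le2Q$. Distinct points of $E$ are at distance at least $s$. Moreover,
\begin{equation}\label{eq:size}
|E|\gg\frac{w^mQ^{m+1}}{\log Q}=\frac{A^NQ}{\log Q}.
\end{equation}
\end{lem}
\begin{IEEEproof}
Let $\mathcal P$ be the set of primes in $(Q,2Q]$, so that $Q/\log Q\ll|\mathcal P|\le Q$. Form a graph on the pairs $(q,\mb u)$ with $q\in\mathcal P$ and $\mb u\in(\Z/q\Z)^m$. Join two pairs if the points $\mb u/q$ and $\mb u'/q'$ of $\R^m/\Z^m$ are at distance less than $s$ in the maximum norm.

There are no edges with $q=q'$, because $s\le1/(2Q)$. For $q\ne q'$, the map $(\mb u,\mb u')\mapsto\mb u/q-\mb u'/q'$ is a bijection onto $(qq')^{-1}\Z^m/\Z^m$. These two primes therefore contribute at most
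\[
(2sqq'+1)^m\le(9sQ^2)^m=9^mQ^{m-1}
\]
edges. There are at least $|\mathcal P|Q^m$ vertices, so the average degree is at most $9^m$. By Tur\'an's theorem, there is an independent set of size $\gg Q^{m+1}/\log Q$. Lift it periodically to $\R^m$, and average over $\mb x_0$ the number of lifted points in $\mb x_0+[0,w]^m$.
\end{IEEEproof}

To send $\mb x\in E$, the user transmits $\gamma(\mb x-\mb x_0)$ with $\gamma=\sqrt P/(w\sqrt m)$. This meets the power constraint. A single denominator would give about $A^N$ points, as in a lattice scheme. The extra factor $Q$ in \eqref{eq:size} comes from letting the denominator vary.

\subsection{Decoding}

Call $\mb H\in\R^{N\times m}$ \emph{regular} if
\begin{equation}\label{eq:reg}
\|\mb H\mb u\|\gg\|\mb u\|^{-\frac{m-N}N-\epsilon}\qquad\text{for all nonzero }\mb u\in\Z^m .
\end{equation}
Almost every matrix is regular. Indeed, within a bounded set, the matrices with $\|\mb H\mb u\|\le\|\mb u\|^{-(m-N)/N-\epsilon}$ have measure $O(\|\mb u\|^{-m-N\epsilon})$. This is summable over $\mb u$, so the Borel--Cantelli lemma applies. Also, almost every $\mb H$ annihilates no nonzero integer vector.

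\begin{lem}\label{lem:relay}
Let $\mb H$ be regular and $P$ large. Let $\mb y=\gamma\mb H(\mb x-\mb x_0)+\mb z$, where $\mb x\in E$ and $\mb z$ is Gaussian. There are $\mb a_1,\dots,\mb a_N\in\Z^m$, independent of $\mb x$ and of norm $O(\beta)$, such that:
\begin{enumerate}
\item each $\lfloor\mb a_i^\top\mb x\rfloor$ can be computed from $\mb y$ with error probability at most $\exp(-A^\epsilon)$;
\item if $\mb x,\mb x'\in E$ and $\lfloor\mb a_i^\top\mb x\rfloor=\lfloor\mb a_i^\top\mb x'\rfloor$ for all $i$, then $\|\mb H(\mb x-\mb x')\|\le2\sqrt N/\beta$.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
Consider the convex body
\[
\mathcal B=\Big\{\mb H^\top\mb b+\mb e:\ \|\mb b\|\le\beta,\ \|\mb e\|\le\frac1{8\sqrt mB}\Big\},
\qquad\text{for which}\qquad
\max_{\mb v\in\mathcal B}\mb u^\top\mb v=\beta\|\mb H\mb u\|+\frac{\|\mb u\|}{8\sqrt mB}.
\]
If $\|\mb u\|>8\sqrt m\,\tau_mB$, the second term exceeds $\tau_m$. For all other nonzero $\mb u\in\Z^m$, the first term is $\gg(A/B)^\epsilon$ by \eqref{eq:par} and \eqref{eq:reg}, and this tends to infinity. So Fact~\ref{fact:flat} applies. With $\mb 1_i$ the $i$th unit vector of $\R^N$, it gives integer vectors
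\[
\mb a_i=\mb H^\top\mb b_i+\mb e_i,\qquad\|\mb b_i-2N\beta\mb 1_i\|\le\beta,\qquad\|\mb e_i\|\le\frac1{8\sqrt mB}.
\]

The relay computes
\[
v_i=\gamma^{-1}\mb b_i^\top\mb y+\mb a_i^\top\mb x_0
=\mb a_i^\top\mb x-\mb e_i^\top(\mb x-\mb x_0)+\gamma^{-1}\mb b_i^\top\mb z .
\]
The second term on the right has modulus at most $1/(8Q)$. The third is Gaussian with standard deviation $O(\beta w/\sqrt P)=O(A^{-\epsilon}/Q)$. Hence $|v_i-\mb a_i^\top\mb x|<1/(4Q)$, except with probability at most $\exp(-A^\epsilon)$. The number $\mb a_i^\top\mb x$ is a fraction with denominator at most $2Q$, so its fractional part is at most $1-1/(2Q)$. Therefore
\[
\Big\lfloor v_i+\frac1{4Q}\Big\rfloor=\lfloor\mb a_i^\top\mb x\rfloor .
\]
This proves 1). Note that the relay does not need to know the denominator.

For 2), we have $|\mb a_i^\top(\mb x-\mb x')|<1$, and hence $|\mb b_i^\top\mb H(\mb x-\mb x')|<2$. The matrix with rows $\mb b_i^\top$ differs from $2N\beta\mb I$ by at most $\sqrt N\beta$ in operator norm. Its least singular value is thus at least $\beta$, and the claim follows.
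\end{IEEEproof}

\subsection{A Universal Outer Code}

At a fixed $P$, the remaining symbol errors must be corrected, although the users do not know which function a relay has chosen. The errors are so rare that all possible functions can be protected at once.

\begin{lem}\label{lem:outer}
Fix $C\ge1$ and let $P$ be large. Suppose that user $l$ has a finite alphabet $E_l$ and a family $\mathcal F_l$ of at most $P^C$ functions $E_l\to\Z\cap[-P^C,P^C]$. For all large $T$ there are codebooks $\mathcal C_l\subset E_l^T$, of rate at least $\log|E_l|-1$, with the following property.

Let $\phi_l\in\mathcal F_l$ be arbitrary. Suppose that a relay estimates the symbols $\sum_l\phi_l(x_{l,t})$, $t\le T$, and that given the codewords its errors are independent, each of probability at most $P^{-C-2}$. Then it can recover all $T$ symbols with maximal error probability tending to $0$ as $T\to\infty$.
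\end{lem}
\begin{IEEEproof}
Put $\eta=P^{-C-1}$, and take a prime $p$ with $2LP^C<p\ll P^C$. By the Gilbert--Varshamov bound, there is a linear code in $\mathbb F_p^T$ of minimum distance greater than $2\eta T$ whose syndrome has at most
\[
T\big(h_2(2\eta)+2\eta\log p\big)+\log p
\]
bits. Label each word in $E_l^T$ by the syndromes of its images under all the functions in $\mathcal F_l$, applied symbolwise and reduced modulo $p$. Let $\mathcal C_l$ be the largest set of words with a common label. The loss in rate is $O(P^{-1}\log P)+P^C(\log p)/T$, which is at most $1$.

The sequence $(\sum_l\phi_l(x_{l,t}))_t$ now has a known syndrome. The relay can thus correct up to $\eta T$ errors modulo $p$, and the residues determine the integers. By Chebyshev's inequality, the probability of more than $\eta T$ errors tends to $0$ uniformly in the codewords.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm:mimo}}

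For almost every channel, the matrices $\mb H_1,\dots,\mb H_M$ from the user to the relays are regular, and the matrix obtained by stacking them has rank $m$. Each relay decodes the $N$ integers of Lemma~\ref{lem:relay}. If $\mb x,\mb x'\in E$ give the same integers at every relay, then
\[
\|\mb x-\mb x'\|\ll1/\beta=sA^{-\epsilon}.
\]
For large $P$ this forces $\mb x=\mb x'$. The functions are therefore jointly injective. By \eqref{eq:size},
\[
\liminf_{P\to\infty}\frac{\log|E|}{\frac12\log P}\ge\frac1{1+2\epsilon}\Big(N+\frac{m-N}{m+1}\Big)=\frac1{1+2\epsilon}\cdot\frac{m(N+1)}{m+1}.
\]
Using the scheme separately in each block and letting $\epsilon\to0$ gives the bound on $D_1$.

For $D$, apply Lemma~\ref{lem:outer} to the functions $\mb x\mapsto\lfloor\mb a^\top\mb x\rfloor$ with $\mb a\in\Z^m$ and $\|\mb a\|\le P$. This family does not depend on the channel. Its size and its values are polynomial in $P$, while $\exp(-A^\epsilon)$ decays faster than any power of $P$. Time sharing among the users gives equal rates. \hfill\IEEEQED

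\begin{example}
Let $m=M=2$ and $N=n=1$, and ignore $\epsilon$. The constellation has about $P^{2/3}$ points, with denominators near $P^{1/6}$. One relay could distinguish only about $P^{1/2}$ signals. Each relay decodes an integer with about $P^{1/3}$ possible values, and the two integers identify the point. So the forwarded rates add up to the message rate, to first order.
\end{example}

\section{C\&F with Single-Antenna Users}

The rational constellation needs a denominator common to all the antennas, which independent users cannot agree on. In this section we use algebraic integers instead. The main results are the following.

\begin{thm}\label{thm:siso}
Let $m=N=1$, $L,M\ge2$ and $c=3\cdot10^{-10}$.
\begin{enumerate}
\item If the noise is bounded, then $D\ge(1+c)n$ and $D_1\ge(1+c)n$, with zero error for large $P$. The first bound is achieved with $(1+c)n/L$ DoF for each user.
\item If the noise is Gaussian, then $D_1\ge(1+c)n$. For large $P$, the error probability is at most $\exp(-P^{c'})$, where $c'>0$ is an absolute constant.
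\end{enumerate}
\end{thm}

\begin{prop}\label{prop:loglog}
Let $m=N=1$ and $L=M=2$, and let the noise be Gaussian. There is a family of codes of sum rate
\[
\frac n2\log P+\Big(\frac n2-o(1)\Big)\log\log P
\]
with the following property. If the $2\times2$ channel matrix of each block is invertible and has no zero entry, then for every large enough $P$ the error probability tends to $0$ as $T\to\infty$.
\end{prop}

\subsection{Encoding}

We consider two users and one block. Let $J=2^{29}$, and let $i$ be a large integer. Among the fields of Fact~\ref{fact:tower}, choose $\K$ with the largest degree $d$ such that $3Jd\le i$. Put
\[
r=d-1>\frac i{6J}-1,\qquad\delta=4^{-i}.
\]
By the pigeonhole principle, there is a set $\Omega$ of vectors $\mb y=(y_2,\dots,y_d)\in\{0,\dots,J-1\}^r$ with a common coordinate sum $S$ and with $|\Omega|\ge J^r/(rJ)$. We call its elements \emph{shapes}. Define $V$ and $G$ by
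\begin{equation}\label{eq:V}
2|\Omega|V=2^{i+r}\sqrt\Delta,\qquad G^r2^S=V .
\end{equation}
Since $i\ge3Jr$, $|\Omega|\le J^r$ and $S\le rJ$, we have
\begin{equation}\label{eq:G}
G\ge2^{2J}/J .
\end{equation}

The shaping region is the union of boxes
\[
\mathcal R=\bigcup_{\mb y\in\Omega}\ [-1,1]\times\prod_{j=2}^d[-G2^{y_j},G2^{y_j}] .
\]
In the box of shape $\mb y$, consider the points whose $j$th coordinate exceeds $G2^{y_j-1}$ in modulus for all $j\ge2$. These parts are disjoint for different shapes, and each has volume $2V$. Thus $\mathcal R$ has volume at least $2^{i+r}\sqrt\Delta$. By averaging over translates, there is $\bm\zeta\in\R^d$ such that
\[
\mathcal A=\{x\in\OK:\sigma(x)-\bm\zeta\in\mathcal R\}\qquad\text{satisfies}\qquad|\mathcal A|\ge2^{i+r}.
\]

For $x\in\OK$, write $\xi(x)=\sigma_1(x)-\zeta_1$. Both users have the alphabet $\mathcal A$, and they send $x$ as $\sqrt P\,\xi(x)$. Only one embedding is transmitted. In contrast to \cite{Lyu2019}, the degree of the field is unrelated to $n$ and grows with the SNR.

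Put $\ell=(G2^{J+1})^{-r}$. For distinct $x,x'\in\mathcal A$, the algebraic integer $x-x'$ is nonzero and has $|\sigma_j(x-x')|\le G2^J$ for $j\ge2$. Hence
\begin{equation}\label{eq:sep}
|\xi(x)-\xi(x')|\ge(G2^J)^{-r}=2^r\ell .
\end{equation}

\subsection{Gaps in the Received Constellation}

For $g\in[-1,1]$ and $\mb x=(x_1,x_2)\in\OK^2$, let $\pi_g(\mb x)=\xi(x_1)+g\,\xi(x_2)$. Call $\mb p\in\OK^2$ an \emph{anchor} if
\[
|\xi(p_l)|\le4\quad\text{and}\quad|\sigma_j(p_l)-\zeta_j|\le G\qquad(l=1,2;\ 2\le j\le d).
\]
On average, an interval of length $\delta$ in $[-2,2]$ receives $\gg4^r$ points of $\mathcal A^2$ under $\pi_g$. The next two lemmas show that there are nevertheless gaps on both sides of each anchor, and that the anchors are dense.

\begin{lem}\label{lem:iso}
Outside a set of $g\in[-1,1]$ of measure $O((2/3)^r)$, every anchor $\mb p$ and every $\mb x\in\mathcal A^2\setminus\{\mb p\}$ satisfy $|\pi_g(\mb x)-\pi_g(\mb p)|>\delta$.
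\end{lem}
\begin{IEEEproof}
Suppose that the inequality fails, and put $\mb e=\mb x-\mb p\ne\mb 0$. Let $\mb y$ and $\mb y'$ be the shapes of boxes containing $\sigma(x_1)-\bm\zeta$ and $\sigma(x_2)-\bm\zeta$. Then
\[
|\sigma_1(e_l)|\le5,\qquad|\sigma_j(e_1)|\le2G2^{y_j},\qquad|\sigma_j(e_2)|\le2G2^{y_j'}\qquad(j\ge2).
\]
Define $\lambda>0$ by $\lambda^r=2^S\sqrt\Delta$. Minkowski's theorem gives a nonzero $\alpha\in\OK$ with $|\sigma_1(\alpha)|\le1$ and $|\sigma_j(\alpha)|\le\lambda2^{-y_j'}$ for $j\ge2$. Put $\mb v=\mb y-\mb y'$. The nonzero vector $\mb u=\alpha\mb e\in\OK^2$ satisfies
\begin{gather}
|\sigma_j(u_1)|\le2G\lambda2^{v_j},\qquad|\sigma_j(u_2)|\le2G\lambda\qquad(j\ge2),\label{eq:hid}\\
|\sigma_1(u_2)|\le5,\qquad|\sigma_1(u_1)+g\,\sigma_1(u_2)|\le\delta .\label{eq:vis}
\end{gather}
These conditions involve the two shapes only through their difference. There are nearly $J^{2r}$ pairs of shapes, but at most $(2J)^r$ differences. This is the source of the gain.

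Fix $\mb v$, and put $W=3^d2^rV\sqrt\Delta$. Since $\sum_jv_j=0$, Lemma~\ref{lem:count} shows that, for $l=1,2$ and every $\tau>0$, at most $\tau W$ nonzero $u_l$ satisfy \eqref{eq:hid} and $|\sigma_1(u_l)|\le\tau$. By \eqref{eq:V} and Fact~\ref{fact:tower},
\begin{equation}\label{eq:W}
W\ll r\,2^i\Big(\frac{12\cdot1059}J\Big)^r .
\end{equation}
In particular $\delta W<1$ for large $i$. It follows that $u_2\ne0$, for otherwise $u_1$ would be nonzero with $|\sigma_1(u_1)|\le\delta$.

There are at most $5W$ choices of $u_2$. For each of them, $\tau=|\sigma_1(u_2)|$ satisfies $\tau\ge1/W>\delta$. By \eqref{eq:vis} we have $|\sigma_1(u_1)|\le2\tau$, which leaves at most $2\tau W+1\le3\tau W$ choices of $u_1$. Each pair $(u_1,u_2)$ confines $g$ to an interval of length $2\delta/\tau$. So a given $\mb v$ accounts for a set of $g$ of measure at most $30\,\delta W^2$. By \eqref{eq:W}, the total measure is at most
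\[
30\,\delta W^2(2J)^r\ll r^2\Big(\frac{288\cdot1059^2}{2^{29}}\Big)^r\le r^2(0.61)^r .
\]
\end{IEEEproof}

\begin{lem}\label{lem:dense}
Outside a set of $g\in[-1,1]$ of measure $O(2^{-r})$, for every $t\in[-2,2]$ there is an anchor $\mb p$ with $|\pi_g(\mb p)-t|<\ell$.
\end{lem}

The proof is in Appendix~\ref{app:dense}.

\subsection{Proof of Theorem \ref{thm:siso}}

Since $r>i/(6J)-1$, the exceptional measures in the two lemmas are summable over $i$. By the Borel--Cantelli lemma, almost every $g\in[-1,1]$ satisfies both conclusions for all large $i$. Fix such $g$ and $i$. Split the finite set $\pi_g(\mathcal A^2)\subset[-2,2]$ into \emph{clusters} by cutting it at every gap longer than $\delta$.

Every cluster has diameter less than $2\ell$. Otherwise Lemma~\ref{lem:dense}, applied at the midpoint of the cluster, gives an anchor $\mb p$ with $\pi_g(\mb p)$ strictly between its endpoints. The first point of the cluster strictly to the right of $\pi_g(\mb p)$ is then within $\delta$ of $\pi_g(\mb p)$. This contradicts Lemma~\ref{lem:iso}.

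Take $\epsilon=10^{-11}$ and $i=\lfloor\frac{1-\epsilon}4\log P\rfloor$, so that $\delta\sqrt P\ge P^{\epsilon/2}$. Consider a relay with nonzero gains $h_1,h_2$. The users have the same alphabet, so we may assume $|h_2|\le|h_1|$. After dividing by $h_1\sqrt P$, the relay observes
\[
\pi_g(\mb x)+\frac z{h_1\sqrt P},\qquad g=\frac{h_2}{h_1}.
\]
Its function is the cluster containing $\pi_g(\mb x)$. It outputs the cluster of the point of $\pi_g(\mathcal A^2)$ nearest to its observation. If $|z|\le|h_1|P^{\epsilon/2}/2$, that point is within $\delta$ of $\pi_g(\mb x)$, and the output is correct. For bounded noise this always holds once $P$ is large. For Gaussian noise it fails with probability at most $2\exp(-h_1^2P^\epsilon/8)$.

For almost every channel, the above applies to relays $1$ and $2$, and their $2\times2$ channel matrix is invertible. Suppose that $\mb x$ and $\mb x'$ lie in the same cluster at both relays. Inverting the matrix gives $|\xi(x_l)-\xi(x_l')|\ll\ell$ for $l=1,2$. By \eqref{eq:sep}, $\mb x=\mb x'$ when $P$ is large. So the two functions are jointly injective.

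The sum rate is at least $2(i+r)\ge2i(1+\frac1{6J})-2$. The DoF per block are therefore at least
\[
(1-\epsilon)\Big(1+\frac1{6\cdot2^{29}}\Big)>1+3\cdot10^{-10}.
\]
Finally, use the scheme separately in each block. For $T>1$, use it in each time slot, and rotate the active pair among the $L$ users. \hfill\IEEEQED

\subsection{Proof of Proposition \ref{prop:loglog}}

The cluster index above need not be a sum of one function of $x_1$ and one function of $x_2$. For this reason we cannot apply Lemma~\ref{lem:outer} to it. The following scheme has a smaller gain, but its function is such a sum. It suffices to treat one block.

Put $K=\lfloor P^{1/10}\rfloor$ and $R=\lceil8K/\ln K\rceil$. Let $\mathcal G$ be the set of multiples $g_0$ of $K^{-4}$ with $K^{-1}\le|g_0|\le K$. For $0\le j<K$, choose $b_j$ independently and uniformly in $[2jK,(2j+1)K]$.

Divide $\R/\Z$ into $R$ equal arcs, and fix $g_0\in\mathcal G$. Each point $g_0b_j\bmod1$ has density at most $2$. The expected number of arcs containing none of these points is thus at least $R(1-2/R)^K\ge RK^{-1/3}$. Changing one $b_j$ changes the number of empty arcs by at most one. By the bounded differences inequality, the probability that no arc is empty is at most $\exp(-K^{1/4})$. Since $|\mathcal G|\le2K^5$, we can fix the $b_j$ so that every $g_0\in\mathcal G$ has an empty arc. Let $y(g_0)\in[0,1)$ be its center.

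Put $a=R\sqrt{\log P}\,\log\log P$. User $1$ sends $au$ for an integer $1\le u\le\sqrt P/a$. User $2$ sends $ab$ with $b\in\{b_0,\dots,b_{K-1}\}$. Both meet the power constraint. A relay with gains $h_1,h_2$ and observation $Y$ takes the $g_0\in\mathcal G$ nearest to $g=h_2/h_1$. For large $P$ we have $|(g-g_0)b|\le2K^{-2}\le1/(4R)$, while $g_0b-y(g_0)$ is at distance at least $1/(2R)$ from $\Z$. Hence
\[
\Big\lfloor\frac Y{h_1a}-y(g_0)\Big\rfloor=u+\lfloor g_0b-y(g_0)\rfloor
\]
unless $|z|\ge|h_1|a/(4R)$. The probability of this event decays faster than any power of $P$, so Lemma~\ref{lem:outer} applies.

The two relays have different ratios $g$, and the $b_j$ are $K$-separated. For large $P$, the difference of the two decoded integers therefore determines $b$, and then either integer determines $u$. The sum rate is
\[
\log\frac{K\sqrt P}a-O(1)=\frac12\log P+\frac12\log\log P-O(\log\log\log P).
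\]
\hfill\IEEEQED

\section{One-Shot DoF Analysis}

We now show that the rational constellation is the best possible for codes of length one.

\begin{thm}\label{thm:converse}
Let $n=N=1$ and $Lm\ge2$, and let the noise have a density. Then, for every number of relays,
\[
D_1\le\frac{2Lm}{Lm+1}.
\]
In particular, for Gaussian noise, $L=1$ and $M\ge m\ge2$, we have $D_1=2m/(m+1)$.
\end{thm}

Let $E\subset\R^\nu$ be finite. We say that unit vectors $\bm\theta_1,\dots,\bm\theta_M$ \emph{resolve $E$ at scale $\delta$} if the following holds. For any distinct $\mb x,\mb x'\in E$, there is a $k$ such that some open interval of length $\delta$ between $\bm\theta_k^\top\mb x$ and $\bm\theta_k^\top\mb x'$ is disjoint from $\bm\theta_k^\top E$. This property passes to subsets of $E$.

\begin{prop}\label{prop:geo}
Let $\nu\ge2$, $\alpha>0$ and $2\nu/(\nu+1)<t<2$. Suppose that $M$ independent uniform unit vectors resolve $E\subset\R^\nu$ at scale $1$ with probability at least $\alpha$. Then every ball of radius $\rho\ge1$ contains at most $C\rho^t$ points of $E$, where $C$ depends only on $\nu,M,\alpha,t$.
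\end{prop}

\begin{IEEEproof}[Proof of Theorem \ref{thm:converse}]
Put $\nu=Lm$. Let $E\subset\R^\nu$ be the set of joint inputs of a code of length one, and let $\mb h_k\in\R^\nu$ be the channel of relay $k$. Translation is continuous in $L^1$. So there is $\delta_0>0$ such that shifting the noise by at most $\delta_0$ changes its law by less than $1/2$ in total variation.

Suppose that the error probability is at most $1/4$. Then $f_k$ takes the same value on any two message tuples whose inputs satisfy $|\mb h_k^\top(\mb x-\mb x')|\le\delta_0$. By joint injectivity, distinct tuples have distinct inputs. Moreover, any two inputs are separated at some relay $k$ by a gap of $\mb h_k^\top E$ longer than $\delta_0$.

Draw the $\mb h_k$ independently and uniformly from the unit ball. For a family of codes as in the definition of $D_1$, the directions $\mb h_k/\|\mb h_k\|$ resolve $E$ at scale $\delta_0$ with probability tending to $1$ as $P\to\infty$. The set $E$ lies in a ball of radius $\sqrt{LP}$. Proposition~\ref{prop:geo} gives $|E|\ll P^{t/2}$ for every $t>2\nu/(\nu+1)$. The matching lower bound for $L=1$ is Theorem~\ref{thm:mimo}.
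\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition \ref{prop:geo}]
i) \emph{Rescaling.} Among closed balls $\mathcal B$ of radius $\rho_0\ge1$, choose one that maximizes $\kappa=|E\cap\mathcal B|/\rho_0^t$. The maximum exists because $E$ is finite. We must show that $\kappa\ll1$.

Replace $E$ by $E\cap\mathcal B$, map $\mathcal B$ to the unit ball, and put $\delta=1/\rho_0$. Now $|E|=\kappa\delta^{-t}$, and $E$ is resolved at scale $\delta$ with probability at least $\alpha$. By maximality, the uniform probability measure $\mu$ on $E$ satisfies
\begin{equation}\label{eq:frost}
\mu(\mathcal B')\le\max(\rho,\delta)^t\qquad\text{for every ball $\mathcal B'$ of radius $\rho$.}
\end{equation}

ii) \emph{Smoothing.} Let $\bm\theta$ be a uniform unit vector, and let $\mu_{\bm\theta}$ be the image of $\mu$ under $\mb x\mapsto\bm\theta^\top\mb x$. Fix a smooth probability density $\varphi$ supported in $[-2,2]$, with $\varphi\ge1/4$ on $[-1,1]$. Put
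\[
F_j=\mu_{\bm\theta}*2^j\varphi(2^j\,\cdot),\qquad G_j=F_{j+1}-F_j .
\]
Define $j_1$ by $\delta/10<2^{-j_1}\le\delta/5$. Then $F_{j_1}$ vanishes at the midpoint of every open interval of length $\delta$ that is disjoint from $\bm\theta^\top E$.

Let $\mathcal I_j$ be the set of half-open dyadic intervals of length $2^{-j}$ that meet $[-1,1]$. In Appendix~\ref{app:fourier} we deduce from \eqref{eq:frost} that, for $0\le j\le j_1$,
\begin{equation}\label{eq:two}
\E\sum_{I\in\mathcal I_j}\mu_{\bm\theta}(I)^2\ll2^{-j},\qquad
\E\sum_{I\in\mathcal I_j}\sup_I|G_j|^2\ll2^{j(2-t)} .
\end{equation}

iii) \emph{Covering the gaps.} Choose $\epsilon>0$ with $2\epsilon<t-1$ and $\nu(2-t+2\epsilon)\le t$. Let $j_0$ be a constant to be fixed below, and put $\eta=\sum_{j\ge j_0}2^{-\epsilon j}$. If $j_1\le j_0$, each projection has $O(1)$ gaps of length at least $\delta$, so $|E|\ll1$ and $\kappa\ll1$. Assume therefore that $j_1>j_0$. Call an interval \emph{bad} in either of the following cases:
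\begin{itemize}
\item $I\in\mathcal I_{j_0}$ and $\mu_{\bm\theta}(I)\le4\eta2^{-j_0}$;
\item $I\in\mathcal I_j$ with $j_0\le j<j_1$, and $\sup_I|G_j|>2^{-\epsilon j}$.
\end{itemize}
If $y\in[-1,1]$ lies in no bad interval, then $F_{j_0}(y)>\eta$, and hence $F_{j_1}(y)>0$. So the bad intervals cover the zeros of $F_{j_1}$ in $[-1,1]$.

The bad intervals of the first kind have total $\mu_{\bm\theta}$-mass at most $12\eta$. By \eqref{eq:two}, the expected number of the second kind at level $j$ is $O(2^{j(2-t+2\epsilon)})$. By the Cauchy--Schwarz inequality and \eqref{eq:two}, their expected total mass is $O(2^{-j(t-1-2\epsilon)/2})$. The implied constants do not depend on $j_0$. We can thus fix $j_0$ so that the expected mass of all the bad intervals is at most $\alpha/(8M)$. Their expected number is $O(\delta^{-(2-t+2\epsilon)})$.

iv) \emph{Counting cells.} By Markov's inequality, there are directions $\bm\theta_1,\dots,\bm\theta_M$ that resolve $E$ and whose bad intervals have total mass at most $1/2$ and total number $b\ll\delta^{-(2-t+2\epsilon)}$. For each bad interval $I$ of $\bm\theta_k$, draw the hyperplane on which $\bm\theta_k^\top\mb x$ equals the center of $I$.

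At least half the points of $E$ project into no bad interval. Take two of them. For some $k$, a zero of $F_{j_1}$ lies between their projections. That zero lies in a bad interval containing neither projection, so the corresponding hyperplane strictly separates the two points. Since $b$ hyperplanes divide $\R^\nu$ into at most $(b+1)^\nu$ open cells,
\[
\tfrac12\kappa\delta^{-t}\le(b+1)^\nu\ll\delta^{-\nu(2-t+2\epsilon)}\le\delta^{-t}.
\]
Hence $\kappa\ll1$.
\end{IEEEproof}

\section{Conclusions}

C\&F can exceed the DoF of a single relay without any CSIT. Rational constellations give a multiplexing gain in Gaussian MIMO C\&F, and they are optimal in the one-shot setting of Theorem~\ref{thm:converse}. Number fields of growing degree give a gain for independent single-antenna users. The constant $c$ has not been optimized, and that construction is of theoretical interest only.

Two questions remain. The first is whether $D>n$ for single-antenna users with Gaussian noise. A positive answer would follow from a distributed outer code, of small enough redundancy, for the cluster functions of Section IV. The second is whether $D/n$ stays bounded as the numbers of users, transmit antennas and single-antenna relays grow. Our converse does not cover long codes.

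\appendices

\section{Proof of Lemma \ref{lem:dense}}\label{app:dense}

Let $\Lambda(x)=\max(0,1-|x|)$. Its Fourier transform equals $1$ at the origin and is bounded in modulus by $\phi(x)=\min(1,x^{-2})$. Note that $\int_0^\infty\phi=2$. For $\mb u,\mb v\in\R^d$, put
\[
F(\mb u,\mb v)=\Lambda\Big(\frac{u_1-\zeta_1+g(v_1-\zeta_1)-t}\ell\Big)\Lambda(v_1-\zeta_1)\prod_{j=2}^d\Lambda\Big(\frac{u_j-\zeta_j}G\Big)\Lambda\Big(\frac{v_j-\zeta_j}G\Big).
\]
Suppose that $\mb p\in\OK^2$ and $F(\sigma(p_1),\sigma(p_2))>0$. Then $|\pi_g(\mb p)-t|<\ell$, $|\xi(p_2)|<1$ and $|\xi(p_1)|<3+\ell\le4$. So $\mb p$ is an anchor with the required property.

Put $\Phi(x)=\prod_{j\ge2}\phi(G\sigma_j(x))$. For $x,y\in\OK^\vee$, a linear change of variables gives
\[
|\widehat F(\sigma(x),\sigma(y))|\le\widehat F(\mb 0)\,\phi(\ell\sigma_1(x))\,\phi(\sigma_1(y)-g\sigma_1(x))\,\Phi(x)\Phi(y).
\]
By Poisson summation, the sum of $F$ over $\sigma(\OK)^2$ is positive whenever
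\[
U(g)=\sum_{\substack{x,y\in\OK^\vee\\(x,y)\ne(0,0)}}\phi(\ell\sigma_1(x))\,\phi(\sigma_1(y)-g\sigma_1(x))\,\Phi(x)\Phi(y)<1 .
\]
The formula applies because $F$ is continuous and compactly supported, and the dual series converges absolutely in this case. The quantity $U(g)$ does not depend on $t$. By Markov's inequality, it suffices to show that $\int_{-1}^1U(g)\,dg\ll2^{-r}$.

For $\psi$ as in Lemma~\ref{lem:count}, inequality \eqref{eq:sum} gives
\begin{equation}\label{eq:omega}
\sum_{x\in\OK^\vee\setminus\{0\}}\psi(\sigma_1(x))\Phi(x)\le\omega\int_0^\infty\psi,\qquad
\omega=3^d\Delta\Big(\frac2G\Big)^r\ll\Big(\frac{6354}G\Big)^r .
\end{equation}
For real $a$, let $\psi_a(u)=\int_{-1}^1\phi(u-ga)\,dg$. This function is even and nonincreasing on $[0,\infty)$. It satisfies $\int_0^\infty\psi_a=4$ and $\psi_a(0)\le\min(2,4/|a|)$.

For the terms with $y\ne0$, integrate over $g$ and apply \eqref{eq:omega}, first in $y$ and then in $x$. Their contribution is at most $4\omega(1+2\omega/\ell)$. The terms with $y=0$ contribute at most
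\[
\omega\int_0^\infty\phi(\ell a)\min(2,4/a)\,da\ll\omega\log(1/\ell).
\]
Therefore
\[
\int_{-1}^1U(g)\,dg\ll\Big(\frac{6354^2\,2^{J+1}}G\Big)^r+\Big(\frac{6354}G\Big)^rr\log(G2^{J+1}).
\]
Both terms are $O(2^{-r})$ by \eqref{eq:G}. \hfill\IEEEQED

\section{Derivation of (\ref{eq:two})}\label{app:fourier}

Throughout, $0\le j\le j_1$, so that $\delta\le10\cdot2^{-j}$.

Let $\mb x,\mb x'$ be independent with law $\mu$. The first expectation in \eqref{eq:two} is at most
\[
\Pr\big(|\bm\theta^\top(\mb x-\mb x')|\le2^{-j}\big)\ll\E\min\Big(1,\frac{2^{-j}}{\|\mb x-\mb x'\|}\Big)\ll2^{-j}\sum_\rho\rho^{t-1}.
\]
Here $\rho$ runs over the powers of two in $[2^{-j},2]$, and the last step uses \eqref{eq:frost}. The sum is $O(1)$ because $t>1$.

For the second estimate, let $S>0$. By \eqref{eq:frost},
\[
\int_{\|\bm\omega\|\le S}|\widehat\mu(\bm\omega)|^2d\bm\omega\ll\int|\widehat\mu(\bm\omega)|^2e^{-\pi\|\bm\omega\|^2/S^2}d\bm\omega
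=S^\nu\,\E\,e^{-\pi S^2\|\mb x-\mb x'\|^2}\ll S^\nu\max(S^{-1},\delta)^t .
\]
In polar coordinates, this gives
\begin{equation}\label{eq:shell}
\E\int_{S/2\le|\tau|\le S}|\widehat\mu(\tau\bm\theta)|^2d\tau\ll S\max(S^{-1},\delta)^t .
\end{equation}
We have $\widehat G_j(\tau)=\widehat\mu(\tau\bm\theta)\chi(2^{-j}\tau)$, where $\chi(u)=\widehat\varphi(u/2)-\widehat\varphi(u)$ satisfies $|\chi(u)|\ll\min(|u|,|u|^{-3})$. For $I\in\mathcal I_j$,
\[
\sup_I|G_j|^2\le2^{j+1}\int_I|G_j|^2+2^{1-j}\int_I|G_j'|^2 .
\]
Summing over $I$ and applying Plancherel's theorem, we get
\[
\sum_{I\in\mathcal I_j}\sup_I|G_j|^2\ll2^j\int|\widehat\mu(\tau\bm\theta)|^2\,|\chi(2^{-j}\tau)|^2\,(1+|2^{-j}\tau|^2)\,d\tau .
\]
Take expectations, and apply \eqref{eq:shell} with $S=2^{j+k}$ for $k\in\Z$. The shell with index $k$ contributes $O(2^{j(2-t)}2^{k(3-t)})$ if $k\le0$, and $O(2^{j(2-t)}2^{-3k})$ if $k>0$. Summing over $k$ proves the estimate. \hfill\IEEEQED

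\end{document}
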